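# Polygonal effective fronts in the plane: a short proof, and the exception of parallelograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Tran and Yu stated that every centrally symmetric polygon with rational slopes is the set $\{\overline H_a\le 1\}$ for some front speed $a\in C^{1,\alpha}(\mathbb T^2)$. We give a short, explicit proof for every such polygon with at least six sides, with one speed serving all $\alpha<1$. In the only remaining case the statement is false: no parallelogram arises, even from a continuous speed.

## 1. Known and new results

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $a\in C(\mathbb T^2,(0,\infty))$. The effective Hamiltonian of $u_t+a(x/\varepsilon)|Du|=0$ is given by the standard formula (see [8])

$$
\overline H_a(p)=\inf_{\phi\in C^1(\mathbb T^2)}\ \max_{x}\ a(x)\,|p+D\phi(x)|. \tag{1}
$$

Put $S_a=\{p:\overline H_a(p)\le 1\}$. Its polar set is the effective front, that is, the unit ball of the stable norm of the length element $ds/a$.

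A *rational polygon* is a compact convex polygon with nonempty interior, symmetric about $0$, each side of which has a normal vector in $\mathbb Z^2\setminus\{0\}$.

**Previous work.** In dimensions $n\ge3$, all centrally symmetric rational polytopes are realized by smooth speeds. The method of disjoint fast "highways" goes back to Hedlund [4]; see [1, 5, 7].

In the plane the highways must cross. Jing, Tran and Yu [6, Theorem 1.1] state that for every $\alpha\in(0,1)$ and every rational polygon $P$ there is $a\in C^{1,\alpha}(\mathbb T^2,(0,\infty))$ with $S_a=P$. They also note that no polygon occurs for $a\in C^{1,1}$. Theirs is the only earlier proof I know. Tran and Yu [9, Theorem 1.1] proved that, for continuous $a$, the curve $\partial S_a$ contains no segment of irrational slope.

**Results.** Let $\mathcal C$ be the class of functions that are locally $C^{1,\alpha}$ for every $\alpha<1$. It is closed under sums, products and composition with smooth functions.

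> **Theorem A.** For every rational polygon $P$ with at least six sides, there is a positive $\mathbb Z^2$-periodic $a\in\mathcal C$ with $S_a=P$.

> **Theorem B.** If $a\in C(\mathbb T^2,(0,\infty))$, then $S_a$ is not a parallelogram.

So the theorem of [6] cannot be proved as stated, since $P=[-1,1]^2$ is a counterexample. Theorem A proves it in every case in which it is true. The characterization of polygonal fronts in [9] needs the same correction. Theorems A and B, with the theorem of [9] quoted above, give:

> A polygon equals $S_a$ for some continuous $a>0$ if and only if it is rational and has at least six sides.

What is new is the proof of Theorem A, the independence of $a$ from $\alpha$, and, to my knowledge, Theorem B. The two proofs are independent, and neither uses any result from homogenization theory other than (1).

**What is simpler.** From [6] I keep three ideas: a network of rational lines, bending at crossings so that both lines become gradient curves of one function, and a low speed away from the network.

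The proof in [6] then has to match several constructions. It first builds a metric with prescribed edge lengths. It next extends solutions of the eikonal equation along the curves, by a lemma left to the reader. Finally it reparametrizes those solutions for each vertex of $P$, treating tight and slack edges separately.

Here all three steps disappear. We write $P$ as a sum of segments $[-b_j,b_j]$ and define one function $U_j$ per segment by an interpolation formula. Then $1/a$ is the sum of the lengths of the terms in the gradients $DU_j$. The inclusion $P\subset S_a$ is the triangle inequality, and $S_a\subset P$ is its equality case. The crossing is also given by a formula, in place of the ODE barrier argument of [6].

## 2. Proof of Theorem A

Throughout, $T$ is the unit tangent of an oriented curve.

### The crossing

Geodesics of $C^{1,\alpha}$ metrics can branch, as Hartman showed [3]. We use the following explicit instance.

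**Lemma 1.** Let two oriented lines cross at $v$, and let $\delta>0$. One can bend them inside $B(v,\delta)$ into smooth curves, and find $w\in\mathcal C$ on $\mathbb R^2$, such that

$$
|Dw|>0,\qquad |Dw|\in\mathcal C,\qquad Dw=|Dw|\,T\ \text{ along both curves.}
$$

*Proof.* Similarities preserve these properties. So it suffices to bend the lines $y=\pm cx$, with $c>0$ and oriented by increasing $x$, inside some bounded set.

Replace them by the curves $y=\pm f(x)$. Here $f$ is smooth and odd, $f=0$ on $[0,1]$, $f'>0$ on $(1,\infty)$, and

$$
f(x)=e^{-1/(x-1)}\ \text{ for $x$ slightly larger than } 1,\qquad f(x)=cx\ \text{ for } x\ge2 .
$$

Take a smooth nondecreasing $\eta$ with $\eta(x)=\operatorname{sgn}x$ for $|x|\ge1$, and set

$$
w(x,y)=x+\eta(x)G(y),\qquad G(y)=\int_0^{|y|}f'\big(f^{-1}(t)\big)\,dt .
$$

Then $Dw=(1+\eta'G,\ \eta G')$, so $|Dw|\ge1$.

The function $G$ is smooth away from $0$, and $G'(y)=y\log^2|y|$ near $0$. Hence $G$ and $(G')^2$ belong to $\mathcal C$. Therefore so do $w$, $|Dw|^2$ and $|Dw|$.

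Finally, $Dw=(1,\pm f'(x))$ at the point $(x,\pm f(x))$. For $|x|\le1$ this holds because $G(0)=G'(0)=0$. For $|x|>1$ it holds because $\eta'(x)=0$ and $G'(\pm f(x))=\pm\operatorname{sgn}(x)f'(x)$. ∎

### Step 1. The polygon

Let the sides of $P$, as vectors, be $\pm2b_1,\dots,\pm2b_m$, where $m\ge3$. We use the classical identities

$$
h(z):=\max_{p\in P}p\cdot z=\sum_j|b_j\cdot z|,\qquad P=\Big\{\sum_js_jb_j:\ |s_j|\le1\Big\}. \tag{2}
$$

For the first, the total variation of $p\mapsto p\cdot z$ around $\partial P$ equals both $4h(z)$ and $4\sum_j|b_j\cdot z|$. The second follows because the two convex sets have the same support function.

Choose $z_i\in\mathbb Z^2\setminus\{0\}$ orthogonal to $b_i$. Then

$$
P=\{p:\ |p\cdot z_i|\le h(z_i)\text{ for all } i\}. \tag{3}
$$

Put $\sigma_{ij}=\operatorname{sgn}(b_j\cdot z_i)$. This is zero exactly when $i=j$.

### Step 2. The network

Choose lines $L_i$ directed by $z_i$, and call the lines in $L_i+\mathbb Z^2$ *lines of type $i$*. Choosing the $L_i$ one at a time, we ensure that no point lies on three lines. The crossing points, called *vertices*, cut the lines into oriented *edges*. There are finitely many of each modulo $\mathbb Z^2$. All choices below are made invariant under integer translations.

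Cut each edge into three equal closed parts. Let $N_e$ be the open $\delta$-neighbourhood of the middle third of the edge $e$. Let $N_v$ be the open $\delta$-neighbourhood of the four outer thirds that meet at the vertex $v$. Let $\Omega$ be the union of all these sets.

Fix a smooth nondecreasing $\theta$, equal to $0$ on $(-\infty,\frac25]$ and to $1$ on $[\frac35,\infty)$. For an edge $e$ from $v$ to $v'$, put

$$
\tau_e(x)=\theta\left(\frac{(x-v)\cdot(v'-v)}{|v'-v|^2}\right).
$$

Then $D\tau_e$ is a nonnegative multiple of $v'-v$, and $|D\tau_e|$ is smooth.

Fix $\delta$ less than a third of the shortest edge length. Take it so small that the only overlaps among these neighbourhoods are $N_e\cap N_v$, on which $\tau_e=0$, and $N_e\cap N_{v'}$, on which $\tau_e=1$.

At each vertex $v$, **choose an index $j(v)$ different from the types of both lines through $v$.** This is the only use of $m\ge3$. Apply Lemma 1 to these two lines, each oriented for this purpose so that $b_{j(v)}\cdot x$ increases along it. This bends them inside $B(v,\delta)$ and gives a function $w_v$.

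After all the bending, $L_i$ has become a smooth curve $\gamma_i\subset\Omega$ that is invariant under translation by $z_i$. We orient it like $L_i$. For each vertex $v\in L_i$, our choice of orientations gives

$$
Dw_v=\sigma_{i,j(v)}\,|Dw_v|\,T \tag{4}
$$

on the part of $\gamma_i$ in $N_v$ and on the two adjacent middle thirds.

### Step 3. Interpolation

For a small $\varepsilon>0$, put

$$
A_{v,j}(x)=\begin{cases}b_j\cdot v+\varepsilon w_v(x),& j=j(v),\\ b_j\cdot v,& j\ne j(v).\end{cases}
$$

For an edge $e$ of type $i$ from $v$ to $v'$, write $\Delta_{e,j}=A_{v',j}-A_{v,j}$. We have $\Delta_{e,i}=0$, because $b_i\perp v'-v$ and $i\ne j(v),j(v')$. For $j\ne i$ we have $\Delta_{e,j}=b_j\cdot(v'-v)+O(\varepsilon)$ on $N_e$. So we can fix $\varepsilon$ such that, for all $e$ and $j$,

$$
\operatorname{sgn}\Delta_{e,j}=\sigma_{ij}\quad\text{on }N_e. \tag{5}
$$

Define $U_1,\dots,U_m$ and $\rho$ on $\Omega$ as follows. On $N_v$,

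$$
U_j=A_{v,j},\qquad \rho=\varepsilon|Dw_v|.
$$

On $N_e$,

$$
\begin{aligned}
U_j&=(1-\tau_e)A_{v,j}+\tau_eA_{v',j},\\
\rho&=\varepsilon(1-\tau_e)|Dw_v|+\varepsilon\tau_e|Dw_{v'}|+|D\tau_e|\sum_j|\Delta_{e,j}|.
\end{aligned}
$$

The definitions agree on overlaps, and $\rho$ and $U_j-b_j\cdot x$ are periodic. By Lemma 1 and (5), the functions $U_j$ and $\rho$ belong to $\mathcal C$, and $\rho>0$. We claim that

$$
\sum_j|DU_j|\le\rho\ \text{ in }\Omega,\qquad\quad \sum_j\sigma_{ij}\,DU_j\cdot T=\rho\ \text{ on }\gamma_i. \tag{6}
$$

Indeed, $DU_j=DA_{v,j}$ on $N_v$, while on $N_e$

$$
DU_j=(1-\tau_e)\,DA_{v,j}+\tau_e\,DA_{v',j}+\Delta_{e,j}\,D\tau_e .
$$

In both cases $\rho$ is the sum, over all $j$, of the lengths of the terms on the right. This gives the inequality. On $\gamma_i$, each term of $DU_j$ is a nonnegative multiple of $\sigma_{ij}T$, by (4) and (5). This gives the equality.

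### Step 4. The speed

Take smooth periodic cutoffs $\chi,\psi$, with values in $[0,1]$ and supports in $\Omega$, such that $\psi=1$ on every $\gamma_i$ and $\chi=1$ near $\operatorname{supp}\psi$. Define on $\mathbb T^2$

$$
\phi_j=\chi\,(U_j-b_j\cdot x),\qquad K=\max_x\sum_j|b_j+D\phi_j|,\qquad \frac1a=\psi\rho+(1-\psi)K .
$$

Then $a$ is positive, periodic and in $\mathcal C$.

*Proof that $P\subset S_a$.* The sum $\sum_j|b_j+D\phi_j|$ is at most $K$ everywhere. By (6), it is at most $\rho$ on $\operatorname{supp}\psi$. Hence it is at most $1/a$. Given $p\in P$, use (2) to write $p=\sum_js_jb_j$ with $|s_j|\le1$, and put $\phi=\sum_js_j\phi_j$. Then $a|p+D\phi|\le1$, so $p\in S_a$.

*Proof that $S_a\subset P$.* Integrate over one period of $\gamma_i$, from a point $x$ to $x+z_i$. By (6) and (2),

$$
\int\frac{ds}{a}=\sum_j\sigma_{ij}\big(U_j(x+z_i)-U_j(x)\big)=\sum_j|b_j\cdot z_i|=h(z_i).
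$$

So for every $p$ and every $\phi\in C^1(\mathbb T^2)$,

$$
|p\cdot z_i|=\Big|\int(p+D\phi)\cdot T\,ds\Big|\le h(z_i)\,\max\big(a|p+D\phi|\big).
$$

Thus $|p\cdot z_i|\le h(z_i)\,\overline H_a(p)$ for all $i$, and (3) gives $S_a\subset P$. This proves Theorem A. ∎

The speed just constructed is smooth off finitely many segments in $\mathbb T^2$. I make no claim about isolated singularities, which are mentioned in [6, Remark 1] but are not part of the theorem there.

## 3. Proof of Theorem B

A parallelogram would force two shortest paths to cross in such a way that turning either left or right at the crossing is still shortest. We show that a continuous speed does not allow this.

Let $d(x,y)$ be the infimum of $\int ds/a$ over paths from $x$ to $y$ in $\mathbb R^2$. This is a $\mathbb Z^2$-invariant length metric comparable to the Euclidean one, so shortest paths exist. Since $a$ is continuous, at every point $o$ we have

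$$
\frac{d(x,y)}{|x-y|}\to\frac1{a(o)}\qquad\text{as }x,y\to o,\ x\neq y. \tag{7}
$$

Call $u:\mathbb R^2\to\mathbb R$ a *$p$-potential* if $u-p\cdot x$ is periodic and $u$ is $1$-Lipschitz for $d$. The next lemma is standard in weak KAM theory; compare [2] and [9, §2]. The latter also studies blow-ups of minimizing curves for continuous coefficients. We include a proof.

**Lemma 2.**

1. A $p$-potential exists if and only if $p\in S_a$.
2. If $\overline H_a(p)=1$ and $u$ is a $p$-potential, then there is a curve $\gamma:\mathbb R\to\mathbb R^2$, $1$-Lipschitz for $d$, with $u(\gamma(t))-u(\gamma(s))=t-s$ for all $s,t$.

*Proof.* 1. Let $p\in S_a$. A minimizing sequence in (1), normalized by $\phi_n(0)=0$, is equi-Lipschitz. If $\phi$ is a uniform subsequential limit, then $p\cdot x+\phi$ is a $p$-potential.

Conversely, a $p$-potential $u$ satisfies $a|Du|\le1$ almost everywhere, by (7). Since $1/a$ is uniformly continuous, the mollifications $u_r$ satisfy $\max a|Du_r|\le1+o(1)$ as $r\to0$. So $\overline H_a(p)\le1$.

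2. Fix $R>0$. By periodicity, $u(y)-u(x)$ attains a maximum on the set $\{d(x,y)=2R\}$. We claim that this maximum is $2R$.

Otherwise it is at most $2R\lambda$ for some $\lambda\in(0,1)$. Cut any shortest path into pieces of length $2R$ and a shorter remainder. Since $u-p\cdot x$ is bounded, we obtain a constant $C$ with

$$
p\cdot(y-x)\le\lambda\,d(x,y)+C\qquad\text{for all }x,y.
$$

Hence $y\mapsto\inf_x\{\lambda^{-1}p\cdot x+d(x,y)\}$ is finite, and it is a $(p/\lambda)$-potential. Part 1 and homogeneity give $\overline H_a(p)\le\lambda$, a contradiction.

So there is a shortest path $\gamma_R:[-R,R]\to\mathbb R^2$, parametrized by $d$-length, along which $u$ increases by $2R$. As $u$ is $1$-Lipschitz, it increases at rate exactly $1$. Translate the path by an integer vector so that $\gamma_R(0)\in[0,1]^2$. Now let $R\to\infty$ and apply the Arzelà–Ascoli theorem. ∎

*Proof of Theorem B.* Suppose $S_a$ is a parallelogram. It is symmetric about $0$, so its vertices are $\pm p_1,\pm p_2$, with $p_1,p_2$ linearly independent. Let $u_k$ be a $p_k$-potential for $k=1,2$.

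The points $\frac12(p_1\pm p_2)$ are midpoints of sides, so $\overline H_a=1$ at both. Apply Lemma 2 to their potentials $\frac12(u_1\pm u_2)$, obtaining curves $\gamma_\pm$. Along $\gamma_\pm$, each of $u_1$ and $\pm u_2$ increases at rate at most $1$, while their average increases at rate $1$. Therefore

$$
(u_1,u_2)(\gamma_\pm(t))-(u_1,u_2)(\gamma_\pm(s))=(t-s)\,(1,\pm1). \tag{8}
$$

*The two curves meet.* Define $q_\pm$ by $p_1\cdot q_\pm=1$ and $p_2\cdot q_\pm=\pm1$. These two vectors are linearly independent. Since $u_k-p_k\cdot x$ is bounded, (8) gives $\gamma_\pm(t)=tq_\pm+O(1)$. Thus the map

$$
(s,t)\mapsto\gamma_+(s)-\gamma_-(t)
$$

has the form $L+B$, with $L$ linear and invertible and $B$ bounded and continuous. Brouwer's fixed point theorem, applied to $-L^{-1}B$, gives a zero. After shifting parameters, we may assume $\gamma_+(0)=\gamma_-(0)=o$.

*The meeting is impossible.* For $t>0$, the three points

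$$
\gamma_+(t),\qquad\gamma_+(-t),\qquad\gamma_-(t)
$$

lie within $d$-distance $t$ of $o$. By (8), the values of $(u_1,u_2)-(u_1,u_2)(o)$ at these points are $(t,t)$, $(-t,-t)$ and $(t,-t)$. So their mutual $d$-distances are at least $2t$.

Among any three points of a Euclidean disc of radius $r$, two are within distance $\sqrt3\,r$, because two of them subtend an angle of at most $120^\circ$ at the centre. Letting $t\to0$ and using (7), we get $2\le\sqrt3$, a contradiction. ∎

**Where the argument of [6] fails for parallelograms.** In the notation of that paper, Step 3 requires all the test functions to have the same nonzero gradient near a crossing. For a parallelogram, one test function must increase at full rate along the highways directed by $q_1$ and $q_2$. Another must do so along those directed by $q_2$ and $-q_1$. Their common gradient would have to point both ways along the first highway.
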